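# Maximally recoverable grid codes from a single matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong, Ma and Ge proved that maximally recoverable codes for the topology $T_{m\times n}(1,b,0)$ exist over fields of size polynomial in $n$. We give a half-page proof from first principles, with a smaller bound. The proof does not reduce, classify or count erasure patterns. Every pattern is decided by one fixed matrix with $b(m-1)$ rows, and it suffices to keep the generically nonzero maximal minors of that matrix nonzero. The same argument gives field size $O_{m,b,h}(n^{b(m-a)+h-1})$ for the general grid-like topology $T_{m\times n}(a,b,h)$.

## 1. Introduction

Let $m\ge1$ and $1\le b<n$. Over a field $K$, a code instantiating the topology $T_{m\times n}(1,b,0)$ of [2] is a space
$$C(\alpha,H)=\{X\in K^{m\times n}:\ \alpha X=0,\ XH^{\mathsf T}=0\},\qquad \alpha\in K^{1\times m},\ H\in K^{b\times n}.$$
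It *corrects* an erasure pattern $E\subseteq[m]\times[n]$ if no nonzero codeword is supported in $E$. It is *maximally recoverable* (MR) if it corrects every pattern that some code of the same topology corrects.

As usual, the competing code may be over any field of the same characteristic. The proof in [3] takes characteristic 2. Section 3 shows that allowing competitors of other characteristics changes nothing.

The main theorem of Kong, Ma and Ge is the following.

**Theorem A** ([3], Theorem IV.1 of the arXiv version). *An MR code for $T_{m\times n}(1,b,0)$ exists over $\mathbb F_q$ whenever*
$$q\ge C_0\,n^{2b(m-1)}+n^{b-1},\qquad C_0=(m+1)!\binom{mb(m-1)}{\le 2b(m-1)}.$$

### Previous results

The general existence theorem of Gopalan, Huang, Jenkins and Yekhanin [1] gives a field size exponential in $n$. For fixed $m$ and $b$, the best general bound recorded in the 2026 survey [8] is $O_{m,b}(n^{b(m-1)})$, credited to the journal version of [3]. Brakensiek, Gopi and Makam [4, Theorem 1.7] extended it to $O_{m,b}(n^{b(m-a)})$ for $a$ checks per column. Athi, Chigullapally, Krishnan and Vadlamani [5] obtained improvements in some parameter ranges using the local lemma.

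Better bounds are known in small cases: $O(n^5/\log n)$ for $(m,b)=(4,2)$ in [3], and $O(n^3)$ for $(m,b)=(3,3)$ in [6, 9]. For $m\ge3$, every MR code needs $q\ge\binom{n-2}{b-1}-1$ [6].

### What is new

We give a simpler proof of the following stronger statement. Write $\mathbf 1$ for the all-ones row vector.

**Theorem 1.** *Let $m\ge2$, $r=b(m-1)$ and $L=\binom m2$. For every prime power*
$$q>L\binom{Ln-1}{r-1}$$
*there is $H\in\mathbb F_q^{b\times n}$ such that $C(\mathbf 1,H)$ is MR.*

**Theorem 1 implies Theorem A, including its constant.** Choosing two elements from each of $r$ disjoint $m$-sets shows that $L^r\le\binom{mr}{2r}\le C_0$. Hence
$$L\binom{Ln-1}{r-1}\le L^r n^{r-1}<C_0\,n^{2r}.$$
In the remaining case $m=1$, the code $C(\mathbf 1,H)$ is zero and corrects every pattern.

The shortest earlier proof I know is [4, Appendix A], which generalizes the approach of [3]. That approach has five steps:

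1. Require the row code to be MDS.
2. Decode rows and columns with few erasures, reducing to *irreducible* patterns.
3. Use the *regularity* inequality of [2] to bound the width of a correctable irreducible pattern.
4. Count those patterns.
5. Attach a nonzero determinant to each pattern, and avoid the zeros of all of them.

Our proof omits steps 1–4. In step 5, the determinants are simply the maximal minors of one matrix. Beyond linear algebra, we use only the following.

**Fact.** *A nonzero polynomial over $\mathbb F_q$ of degree less than $q$ in each variable is nonzero at some point with coordinates in $\mathbb F_q$.*

To see this, substitute for one variable at a time. A nonzero univariate polynomial of degree less than $q$ over an integral domain has fewer than $q$ roots.

Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

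**We may assume $\alpha=\mathbf 1$ for every competing code.** Let $X$ be a nonzero word of $C(\mathbf 1,H)$. If $X$ has a nonzero row $i$ with $\alpha_i=0$, set all its other rows to zero. Otherwise, divide each nonzero row $i$ by $\alpha_i$. Either way we get a nonzero word of $C(\alpha,H)$ supported within the support of $X$. So $C(\mathbf 1,H)$ corrects every pattern that $C(\alpha,H)$ corrects.

**One matrix decides all patterns.** Call an $m\times n$ array a *dipole* if it has one entry $1$, one entry $-1$ lower in the same column, and zeros elsewhere. There are $Ln$ dipoles. The *syndrome* of an array $X$ is the vector of length $r$ formed by the first $m-1$ rows of $XH^{\mathsf T}$. Let $M(H)$ be the $r\times Ln$ matrix whose columns are the syndromes of the dipoles.

Given $E$, let $B(E)$ be the set of dipoles joining the lowest erased cell of a grid column to another erased cell of that column. Over any field, $B(E)$ is a basis for the arrays supported in $E$ with zero column sums. For such an array $X$, the rows of $XH^{\mathsf T}$ sum to zero, so $X$ is a codeword exactly when its syndrome vanishes. Therefore
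$$C(\mathbf 1,H)\text{ corrects }E\iff\text{the columns }B(E)\text{ of }M(H)\text{ are linearly independent.}\tag{$*$}$$

**Choice of $H$.** Let $p$ be the characteristic of $\mathbb F_q$, and let $Y=(y_{sj})$ be a $b\times n$ matrix of indeterminates over $\mathbb F_p$. The matrix $M(Y)$ has rank $r$, since at $Y=(I_b\mid0)$ its columns include all unit vectors. Let $P$ be the product of its nonzero $r\times r$ minors.

The entries of $M(Y)$ are linear in $Y$, and $y_{sj}$ occurs only in the $L$ columns coming from dipoles in grid column $j$. Each column lies in $\binom{Ln-1}{r-1}$ maximal minors. So $P$ has degree at most $L\binom{Ln-1}{r-1}<q$ in each variable. By the Fact, there is $H\in\mathbb F_q^{b\times n}$ with $P(H)\ne0$.

Suppose some $C(\mathbf 1,H')$ in characteristic $p$ corrects $E$. By $(*)$, the columns $B(E)$ are independent in $M(H')$, and hence in $M(Y)$. Extend them to $r$ independent columns of $M(Y)$. The resulting minor divides $P$, so it is nonzero at $H$. By $(*)$ again, $C(\mathbf 1,H)$ corrects $E$. $\blacksquare$

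### Examples and attribution

For $m=2$ we have $M(H)=H$, and Theorem 1 becomes the familiar statement that MDS codes of redundancy $b$ exist when $q>\binom{n-1}{b-1}$. For $m=3$,
$$M(H)=\begin{pmatrix}H&0&H\\0&H&-H\end{pmatrix}.$$
In general $M(H)=D\otimes H$, where $D$ is the signed incidence matrix of the complete graph $K_m$ with its last row deleted.

The individual ingredients have precedents. Preserving all generically nonzero minors is the argument of [1]. For an irreducible pattern, the columns $B(E)$ are essentially the block obtained by elimination in [3], and a coordinate-free form of $(*)$ for maximal patterns appears in [4, Section 3.2]. Vectors of the form $(e_i-e_k)\otimes v$ also occur in the frame matrices of White and Whiteley [10].

The simplification comes from placing the blocks for *all* patterns in a single matrix whose height does not depend on $n$. Such a matrix has only polynomially many maximal minors, so nothing needs to be known about the patterns.

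## 3. Competitors of other characteristics

Theorem 1 remains true if "MR" is read as competing against codes over all fields. We include a direct proof, so that this reading also needs no characterization of correctable patterns. The statement is essentially known, and the device of filling a generator matrix with indeterminates comes from [2].

**Proposition 2.** *If $C(\mathbf 1,H')$ corrects $E$ over some field, then for every prime $p$ some code $C(\mathbf 1,H)$ in characteristic $p$ corrects $E$.*

*Proof.* Let $R_i\subseteq[n]$ be the set of erased positions in row $i$. For a space $V$ of vectors of length $n$, let $V_i$ be its subspace of vectors supported in $R_i$. The code of arrays with rows in $V$ and zero column sums corrects $E$ exactly when the sum $V_1+\dots+V_m$ is direct.

Choose $V\subseteq\ker H'$ of dimension $n-b$. For this $V$ the sum is direct. So $V$ has an $(n-b)\times n$ generator matrix $G$ containing bases of $V_1,\dots,V_m$ as disjoint blocks of rows.

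Replace the nonzero entries of $G$ by distinct indeterminates over $\mathbb F_p$. Call the result $\widetilde G$, and let $\widetilde V$ be its row space over the field of rational functions. A nonzero minor of $G$ has a nonzero term in its permutation expansion, and the corresponding term cannot cancel in $\widetilde G$. Thus no submatrix loses rank. In particular $\dim\widetilde V=n-b$, and
$$\dim\widetilde V_i=n-b-\operatorname{rank}\widetilde G|_{[n]\setminus R_i}\le n-b-\operatorname{rank}G|_{[n]\setminus R_i}=\dim V_i.$$
The $i$th block of $\widetilde G$ consists of $\dim V_i$ independent vectors of $\widetilde V_i$, so it is a basis of $\widetilde V_i$. The rows of $\widetilde G$ are independent, so the sum of the $\widetilde V_i$ is direct. Take $H$ to be a parity-check matrix of $\widetilde V$. $\blacksquare$

## 4. All grid-like topologies

A code for $T_{m\times n}(a,b,h)$ consists of the arrays $X$ with
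$$AX=0,\qquad XH^{\mathsf T}=0,\qquad \Gamma\operatorname{vec}(X)=0,$$
where $A$, $H$ and $\Gamma$ have sizes $a\times m$, $b\times n$ and $h\times mn$. In this section, MR refers to competitors of the same characteristic.

**Theorem 3.** *Let $0\le a<m$, $1\le b<n$ and $0\le h<(m-a)(n-b)$. Put $r=b(m-a)+h$ and $L=\binom m{a+1}$. An MR code for $T_{m\times n}(a,b,h)$ exists over $\mathbb F_q$ whenever*
$$q>\max\left\{L\binom{Ln-1}{r-1},\ \binom ma+r\binom{Lr}{r}\right\}.$$
*In particular, field size $O_{m,b,h}(n^{b(m-a)+h-1})$ suffices.*

For $h=0$ this saves a factor of $n$ over [4, Theorem 1.7]. For $a=b=1$ it recovers, non-explicitly, the exponent $m+h-2$ of the explicit construction in [7].

*Proof.* **The matrix.** Suppose all $a\times a$ minors of $A$ are nonzero. Then a vector in $\ker A$ is determined by its entries outside any $a$ positions. For each $(a+1)$-set $S\subseteq[m]$, the signed maximal minors of $A|_S$ form a vector $c_S\in\ker A$ with support exactly $S$. Its entries have degree at most one in each entry of $A$.

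Replace the dipoles by the $Ln$ arrays having some $c_S$ in one column and zeros elsewhere. Let the syndrome of $X$ consist of the first $m-a$ rows of $XH^{\mathsf T}$, followed by $\Gamma\operatorname{vec}(X)$. Let $M$ be the $r\times Ln$ matrix of syndromes of these arrays. If $AX=0$, then the columns of $XH^{\mathsf T}$ lie in $\ker A$, so $X$ is a codeword exactly when its syndrome vanishes.

Define $B(E)$ as follows. In each grid column with more than $a$ erasures, let $T$ be the lowest $a$ erased positions, and take $c_{T\cup\{i\}}$ for each other erased position $i$. These arrays form a basis of the arrays supported in $E$ with $AX=0$. So the analogue of $(*)$ holds.

Now let the entries of $A,H,\Gamma$ be indeterminates over $\mathbb F_p$, where $p$ is the characteristic of $\mathbb F_q$. Then $M$ has rank $r$. Indeed, the $Ln$ arrays span $\{X:AX=0\}$, and the entries of the first $m-a$ rows are coordinates on this space. For $H=(I_b\mid0)$ and a suitable $\Gamma$, the syndrome reads off $r$ distinct coordinates.

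**Choice of $A$.** Let $Q$ be the product of the $a\times a$ minors of $A$ and of those nonzero maximal minors of $M$ that use only the first $\min(n,r)$ grid columns. Its degree in each entry of $A$ is at most $\binom ma+r\binom{Lr}r<q$. View $Q$ as a polynomial in $H,\Gamma$, and apply the Fact to one of its nonzero coefficients. This gives $A$ over $\mathbb F_q$ for which $Q$ remains a nonzero polynomial.

Every maximal minor of $M$ uses at most $\min(n,r)$ grid columns. Permuting grid columns only renames variables of $H$ and $\Gamma$ and changes signs of minors. Hence *every* nonzero maximal minor remains nonzero after this choice of $A$.

**Choice of $H$ and $\Gamma$.** Each remaining variable occurs, linearly, in at most $L$ columns of $M$. As in Section 2, we can choose $H$ and $\Gamma$ over $\mathbb F_q$ so that all these minors stay nonzero.

Finally, a code corrects $E$ exactly when its matrix of checks, restricted to $E$, has full column rank. So if any code in characteristic $p$ corrects $E$, then the code with indeterminate coefficients does. By $(*)$, the columns $B(E)$ then lie in a nonzero maximal minor of the symbolic matrix $M$. We have kept that minor nonzero, so the chosen code corrects $E$. $\blacksquare$
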